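\documentclass[a4paper, 11pt]{article}
\title{Invariant Nash-constructible chains and equivariant virtual Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{de}{Definition}[section]
\newtheorem{theo}[de]{Theorem}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{lem}[de]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wC}[1]{{}^{#1}\widehat{C}}
\newcommand{\wH}{\widehat{H}}
\newcommand{\wE}{\widetilde{E}}

\begin{document}

\maketitle

\begin{abstract}
Let a finite group $G$ act on a compact Nash manifold. We prove that the Nash-constructible filtration of the invariant semialgebraic chains is quasi-isomorphic to the canonical filtration. This answers a question asked by Priziac for the group of order two. We deduce, for every finite group, a chain-level weight filtration on equivariant homology whose spectral sequence has finite rows and computes all of Fichou's equivariant virtual Betti numbers. These numbers are therefore invariant under equivariant homeomorphisms with $\AS$-graph. Finally, we show that Priziac's double complexes compute them if the Sylow $2$-subgroups of $G$ are elementary abelian of order at most four, and fail to do so if $G$ has an element of order four.
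\end{abstract}

\section{Introduction}

The Borel--Moore homology of a real algebraic variety, with coefficients in $\Z_2=\Z/2\Z$, carries a weight filtration, due to B.~Totaro \cite{Tot}. C.~McCrory and A.~Parusi\'nski \cite{MCP} realized it by a filtration $\N$ of the complex $C_*(X)$ of semialgebraic chains, the Nash-constructible filtration. Their central theorem is that $\N C_*(X)$ is \emph{pure}, that is, quasi-isomorphic to the canonical filtration, when $X$ is a compact Nash manifold. It follows that the virtual Betti numbers are the Euler characteristics of the rows of the associated spectral sequence.

For varieties with an action of a finite group $G$, G.~Fichou \cite{GF} defined additive invariants $\beta^G_k$ which extend the dimensions of J.~van Hamel's equivariant homology groups $H_k(X;G)$ \cite{VH}. F.~Priziac \cite{Pri-CA,Pri-EWF} constructed a weight filtration on these groups. For $G$ of even order its spectral sequence has infinite rows in general, so that it does not give the $\beta^G_k$. He then introduced bounded double complexes $\wC{k}$, with Euler characteristics $B^G_k$ defined under a finiteness hypothesis. For $G=\Z/2\Z$ he recovered $\beta^G_k$ from $\wC{k}$ in four cases: $k<0$, $k=\dim X$, curves, and free actions on compact varieties \cite[Theorem 4.8]{Pri-EWF}. He reduced the remaining cases to the following question, on which \cite{Pri-EWF} ends: is the complex $(\N C_*(X))^G$ of invariant chains pure when $X$ is compact and nonsingular?

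Later work treats products \cite{Pri-PR}, and the quotients of $X\times V$, where $V$ is a Stiefel manifold with a free action \cite{Pri-QI} (see \cite{Pri-CG} for quotients by compact groups). These quotients give additive invariants different from Fichou's. The introduction of \cite{Pri-QI} records as unknown whether the $\beta^G_k$ are invariant under equivariant homeomorphisms with $\AS$-graph.

Our main result is that \emph{$(\N C_*(X))^G$ is pure for every finite group $G$ and every compact Nash $G$-manifold $X$} (theorem \ref{main}). The same holds with coefficients in a finite-dimensional module $M$ exactly when $M$ is a direct summand of a permutation module (proposition \ref{coeff}). The proof is an induction on the order of a Sylow $2$-subgroup. The quotient by a central involution becomes, after a blowing-up, a manifold with boundary. We show that pushing this manifold along a collar into its double respects the filtration up to homotopy. The induction starts from the theorem of McCrory and Parusi\'nski.

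We then obtain, for every finite $G$, a filtered complex of chains which computes $H_*(X;G)$, is pure on compact Nash manifolds, and has a spectral sequence with finite rows of Euler characteristics $\beta^G_k$ (theorem \ref{stable}). This answers the question of \cite{Pri-QI} as well (corollary \ref{invariance}). The complex is a limit over representations of $G$, an idea taken from Totaro and Edidin--Graham \cite{Tot-BG,EG} and close to the construction of \cite{Pri-QI}.

Finally we return to the double complexes. For $G=\Z/2\Z$, the number $B^G_k$ is always defined and equals $\beta^G_k$. More generally, the Euler characteristic of the total complex of $\wC{k}$ is $\beta^G_k$ whenever the Sylow $2$-subgroups of $G$ are elementary abelian of order at most $4$ (theorem \ref{positive}). The equality fails for every group with an element of order $4$ (theorem \ref{negative}). We do not decide it for the remaining groups, whose Sylow $2$-subgroups are elementary abelian of order at least $8$.

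Section \ref{sec_rec} collects the properties of the Nash-constructible filtration that we use. Section \ref{sec_pure} proves the main theorem. Section \ref{sec_stable} constructs the new equivariant weight complex, and section \ref{sec_double} studies the double complexes.

\section{The Nash-constructible filtration with action} \label{sec_rec}

Throughout, $G$ is a finite group, and all chains have closed supports and coefficients in $\Z_2$.

\subsection{Semialgebraic chains and their filtration}

An \emph{$\AS$-set} is a finite Boolean combination of semialgebraic arc-symmetric subsets of a real projective space \cite{KP}. We only consider locally compact ones. An \emph{$\AS$-map} is a continuous map with $\AS$-graph. A \emph{compact Nash manifold} is a compact Nash submanifold of some $\R^n$; its components may have different dimensions. Such manifolds are $\AS$-sets, and Nash maps between them are $\AS$-maps. If $G$ acts on one by Nash maps, the embedding $x\mapsto(g^{-1}x)_{g\in G}$ makes the action orthogonal.

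A chain $c\in C_k(X)$ is a semialgebraic subset of $X$ of dimension at most $k$, taken modulo subsets of dimension less than $k$. For $p\geq -k$, it belongs to $\N_pC_k(X)$ if there is a Nash-constructible function $\varphi$ on $X$ with
$$\varphi\equiv 2^{k+p}\,\mathbf{1}_c \pmod{2^{k+p+1}}$$
outside a set of dimension less than $k$. One has $\N_pC_k=0$ for $p<-k$ and $\N_0C_k=C_k$. We use the following results of \cite[Section 3]{MCP}.
\begin{itemize}
\item[(N1)] Nash-constructible functions form a ring. It contains the signs of polynomials and is stable under composition with $\AS$-maps.
\item[(N2)] The filtration is preserved by $\partial$ and by pushforward along proper $\AS$-maps. For a closed $\AS$-subset $Y\subset X$, the sequences
$$0\to\N_pC_*(Y)\to\N_pC_*(X)\to\N_pC_*(X\setminus Y)\to0$$
are exact, and split in each degree by taking closures of chains.
\item[(N3)] If $X$ is a compact Nash manifold, the inclusion $\N C_*(X)\to F^{can}C_*(X)$ into the canonical filtration is a filtered quasi-isomorphism.
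\end{itemize}
By (N1), if the fibres of an $\AS$-map $f:X\to Y$ have dimension at most $r$, then
\begin{equation}\label{pull}
f^{-1}\big(\N_pC_k(Y)\big)\subset\N_{p-r}C_{k+r}(X).
\end{equation}
The same holds with $r=0$ if $f$ is injective outside a set of dimension less than $k$. Preimages under semialgebraic local homeomorphisms commute with $\partial$.

A \emph{$G$-variety} is, as in \cite{Pri-EWF}, a reduced separated scheme of finite type over $\R$ with an action of $G$ whose orbits lie in affine open sets. Its chains are those of its real locus. They carry the geometric filtration of \cite[Section 2]{MCP}, which also satisfies (N2), agrees with $\N$ on quasi-projective varieties, and is again denoted by $\N$. A \emph{$G$-$\AS$-set} is an $\AS$-set stable under a biregular action of $G$ on its Zariski closure. The splitting in (N2) is equivariant, so the sequences stay exact on invariant chains.

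Equivariant compactification and resolution of singularities give the following standard reduction, used in \cite{GF}.
\begin{itemize}
\item[(D)] Let $X$ be a $G$-variety or a $G$-$\AS$-set of dimension $d$. There is an equivariant biregular isomorphism $X\setminus X_0\cong Y\setminus Y_0$, where $X_0$ and $Y_0$ are closed, invariant and of dimension less than $d$. Here $Y$ is a projective nonsingular $G$-variety of dimension $d$ in the first case, and an invariant union of components of the real locus of such a variety in the second.
\end{itemize}
Let $F_*$ be a resolution of $\Z_2$ by finitely generated free $\Z_2[G]$-modules. For a bounded $G$-complex $K$, let $L(K)$ be the total complex of the spaces $\Hom_G(F_i,K_\beta)$, placed in degree $\beta-i$. Then $H_k(X;G)=H_k(L(C_*(X)))$. Fichou's number $\beta^G_k$ is the additive invariant equal to $\dim H_k(Y;G)$ on the manifolds $Y$ of (D). It is unique by (D).

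\subsection{Pure complexes}

Let $K$ be a complex with an exhaustive increasing filtration $F$ such that $F_pK_k=0$ for $k+p<0$. With the indexing of \cite{MCP}, its spectral sequence starts with
$$\wE^2_{j,q}(K)=H_{j+q}(\gr_{-q}K).$$

\begin{de}
The filtered complex $K$ is \emph{pure} if $\wE^2_{j,q}(K)=0$ for all $j\neq0$.
\end{de}

If $K$ is pure, then $\wE^2_{0,q}(K)=H_q(K)$ and
\begin{equation}\label{quot}
H_k(K/F_pK)=0\quad\text{for } k\geq-p.
\end{equation}
Purity is equivalent to the inclusion $F\subset F^{can}$ being a filtered quasi-isomorphism. It passes to direct summands and to retracts up to filtered homotopy. By (N3) and (\ref{quot}), if $Z$ is a compact Nash manifold of dimension $k$, $c\in C_k(Z)$ and $p\geq-k$, then
\begin{equation}\label{top}
\partial c\in\N_pC_{k-1}(Z)\ \Longrightarrow\ c\in\N_pC_k(Z).
\end{equation}

\subsection{Involutions}

A free semialgebraic action of $G$ has a semialgebraic fundamental domain, so its chain groups are free $\Z_2[G]$-modules. This gives the following classical fact of Smith theory.

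\begin{lem}\label{smith}
Let $\sigma$ be an involution of $X$ and $U=X\setminus X^\sigma$. The closure map $C_*(U)^\sigma\to C_*(X)^\sigma$ commutes with $\partial$. Hence
$$\N C_*(X)^\sigma=\N C_*(X^\sigma)\oplus\N C_*(U)^\sigma$$
as filtered complexes.
\end{lem}

\begin{proof}
An invariant chain of $U$ has the form $c=(1+\sigma)b$. Then $\partial\overline c=(1+\sigma)\partial\overline b$ restricts to zero on $X^\sigma$. We conclude by (N2).
\end{proof}

Let $\sigma$ be a free Nash involution of a compact Nash manifold $X$. Write it as $(v,w)\mapsto(v,-w)$. Then $(v,w)\mapsto(v,ww^T)$ embeds $X/\sigma$ as a compact Nash manifold. For algebraic $X$, the next lemma is \cite[Proposition 5.6]{Pri-CA}.

\begin{lem}\label{descent}
The quotient map $\pi:X\to Y=X/\sigma$ induces a filtered isomorphism $\pi^{-1}:\N C_*(Y)\to\N C_*(X)^\sigma$. The same holds over any open $\AS$-subset of $Y$.
\end{lem}

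\begin{proof}
The second statement follows from the first by (N2). By (\ref{pull}), we only have to show that $c\in C_k(Y)$ lies in $\N_p$ if $\pi^{-1}c$ does. We argue by induction on $k$, and may assume $k>0$ and $p\geq-k$.

Resolve the projective Zariski closure of the support of $c$. The preimage of $Y$ in the resolution is an analytic subset, so it either contains a given component or meets it in dimension less than $k$. Let $Z$ be the union of the components it contains. We get a Nash map $f:Z\to Y$, injective outside a set of dimension less than $k$, and $c=f_*\widetilde c$ with $\widetilde c=f^{-1}c$.

Let $\pi':Z\times_YX\to Z$ be the induced double covering. The chain $\pi'^{-1}\widetilde c$ is the preimage of $\pi^{-1}c$ under a generically injective Nash map, so it lies in $\N_p$. So does its boundary $\pi'^{-1}\partial\widetilde c$. By induction $\partial\widetilde c\in\N_p$. Hence $\widetilde c\in\N_p$ by (\ref{top}), and $c\in\N_p$ by (N2).
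\end{proof}

\begin{lem}\label{perm}
If $X$ is a compact Nash $G$-manifold, $\N_{-k}C_k(X)$ is a permutation module.
\end{lem}

\begin{proof}
By (N1), this set of chains is closed under sum and intersection. Let $c$ be one of them and take $f:Z\to X$ as in the previous proof. Every element contained in $c$ pulls back to a cycle of $Z$, that is, to a union of components. So $c$ contains only finitely many elements. The minimal nonzero elements therefore form a basis, which $G$ permutes.
\end{proof}

\section{The weight complex of invariant chains} \label{sec_pure}

In the first two paragraphs, $X$ is a compact Nash $G$-manifold and $\sigma\in G$ is a central element of order two. We put $U=X\setminus X^\sigma$.

\subsection{From an involution to a reflection}

Embed $X$ in an orthogonal representation $V_+\oplus V_-$ of $G$, where $\sigma$ acts by $\pm1$ on $V_\pm$. Let $S(V_-)$ be the unit sphere, and set
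$$U'=\{(v,\omega,z)\in V_+\times S(V_-)\times\R\ |\ z\neq0,\ (v,z\omega)\in X\}.$$
Let $X'$ be the closure of $U'$, and write $y=(v,\omega)$. The group $G$ acts on $X'$ through the variable $y$. This action commutes with the reflection $\kappa(y,z)=(y,-z)$. The involutions $\sigma$ and $\tau=\sigma\kappa$ change the sign of $\omega$, so they are free on $X'$.

\begin{lem}\label{local}
Near each of its points with $z=0$, the set $X'$ is given by analytic equations $\Psi(y,z^2)=0$, where $\Psi$ is a submersion in the variable $y$. In particular $X'$ is a compact Nash manifold.
\end{lem}

\begin{proof}
Such a point lies over a fixed point of $\sigma$, which we take as the origin. Near it, $X$ is a graph over its tangent space:
$$v_2=A(v_1,w_1),\qquad w_2=B(v_1,w_1).$$
Here $v=(v_1,v_2)\in V_+$ and $w=(w_1,w_2)\in V_-$. The maps $A$ and $B$ vanish to second order at $0$, $A$ is even in $w_1$, and $B$ is odd in $w_1$. Thus $U'$ is given by $z\ne0$ and
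$$v_2=A(v_1,z\omega_1),\qquad \omega_2=z^{-1}B(v_1,z\omega_1),\qquad |\omega|^2=1.$$
The right-hand sides are analytic and even in $z$, hence analytic in $(y,z^2)$. At $v=0$, $z=0$, these equations force $\omega_2=0$ and $|\omega_1|=1$, and their differentials in $(v_2,\omega_2,\omega_1)$ are independent. They therefore define a manifold on which $z$ is a submersion, and this manifold is the closure of $U'$. Away from $z=0$, the set $X'$ is a double covering of $U$.
\end{proof}

The map $(v,\omega,z)\mapsto(v,z\omega)$ induces an equivariant $\AS$-homeomorphism $U'/\tau\to U$. Since $\langle G,\tau\rangle=\langle G,\kappa\rangle$, lemma \ref{descent} gives
\begin{equation}\label{iso}
\N C_*(U)^G\cong\big(\N C_*(U')^\kappa\big)^G.
\end{equation}

\subsection{A filtered retraction}

\begin{prop}\label{retract}
There are $G$-equivariant morphisms of filtered complexes
$$\N C_*(U')^\kappa\xrightarrow{\ a\ }\N C_*(X')\xrightarrow{\ b\ }\N C_*(U')^\kappa$$
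and a $G$-equivariant filtered homotopy between $b\circ a$ and the identity.
\end{prop}

\begin{proof}
We take for $a$ the closure map, which is a filtered chain map by lemma \ref{smith}.

\medskip
\noindent\emph{Step 1: pushing away from $z=0$.} Rotate $X'$ around the hyperplane $z=0$:
$$Z=\big\{(y,s,u)\ |\ \big(y,\sqrt{s^2+u^2}\big)\in X'\big\},\qquad \lambda(y,s,u)=\big(y,\sqrt{s^2+u^2}\big).$$
Near $s=u=0$, the set $Z$ is given by $\Psi(y,s^2+u^2)=0$. Elsewhere it is the preimage of $X'$ under a submersion. So $Z$ is a compact Nash manifold, on which $G$ acts through $y$ and $\kappa$ acts by $s\mapsto-s$. The function $u$ has $0$ as a regular value: this follows from lemma \ref{local} where $s=0$, and from the rotational symmetry where $s\neq0$. Its zero set is $X'$.

Let $\rho$ be the nearest-point retraction onto $X'$, which is Nash and equivariant near $X'$. The map $(y,s,u)\mapsto(\rho(y,s),u)$ is the identity on $Z\cap\{u=0\}$, and it is a local diffeomorphism on $Z$ along this set. By compactness, for small $\varepsilon>0$ it has a Nash inverse
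$$\Phi:X'\times(-2\varepsilon,2\varepsilon)\longrightarrow Z\cap\{|u|<2\varepsilon\}.$$
This inverse commutes with $G$ and $\kappa$, so it maps $\{z\neq0\}$ onto $\{s\neq0\}$. Put $e_u(x)=\lambda(\Phi(x,u))$. Then:
\begin{itemize}
\item $e_u$ commutes with $G$, and $e_u\circ\kappa=e_u$;
\item $e_0(y,z)=(y,|z|)$, while $e_\varepsilon:X'\to X'$ is a Nash map;
\item $(x,u)\mapsto(e_u(x),u)$ is a local diffeomorphism of $U'\times(-2\varepsilon,2\varepsilon)$ into itself.
\end{itemize}
We let $b$ be the preimage under the local homeomorphism $e_\varepsilon|_{U'}:U'\to X'$. It is a chain map with $\kappa$-invariant values, and it is filtered by (\ref{pull}).

\medskip
\noindent\emph{Step 2: the homotopy.} Let $S^1$ be the unit circle, with coordinates $t=(t_1,t_2)$. Let $J=\{t_1+t_2\geq1\}$ be the short arc from $(0,1)$ to $(1,0)$. For $c\in C_k(U')^\kappa$, put
$$\widetilde c=\{(x,t)\in U'\times S^1\ |\ e_{\varepsilon t_1}(x)\in c\},\qquad h(c)=\mathrm{pr}_*\big(\widetilde c\cap(U'\times J)\big),$$
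where $\mathrm{pr}:U'\times S^1\to U'$ is the proper projection. The map $h$ is linear and $G$-equivariant, and its values are $\kappa$-invariant. The chain $\widetilde c\cap(U'\times J)$ is the preimage of $c\times J$ under the local homeomorphism $(x,t)\mapsto(e_{\varepsilon t_1}(x),t)$. Hence
$$\partial h(c)+h(\partial c)=e_0^{-1}c+e_\varepsilon^{-1}c=c+ba(c),$$
where the last equality uses the $\kappa$-invariance of $c$.

\medskip
\noindent\emph{Step 3: the homotopy is filtered.} Suppose $c\in\N_pC_k(U')^\kappa$. The map $\lambda$ is not an $\AS$-map, so (\ref{pull}) does not apply to it. We use the invariance of $c$ instead.

Let $Z^\circ=Z\setminus\{s=u=0\}$. The involution $\iota(x,t)=(\kappa x,-t)$ of $X'\times S^1$ is free. The Nash map $\mu(y,z,t)=(y,zt_1,zt_2)$ induces an $\AS$-homeomorphism $(U'\times S^1)/\iota\to Z^\circ$. As $c$ is $\kappa$-invariant,
$$\mu^{-1}(\lambda^{-1}c)=c\times S^1\in\N_{p-1}C_{k+1}(U'\times S^1).$$
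By lemma \ref{descent}, $\lambda^{-1}c\in\N_{p-1}C_{k+1}(Z^\circ)$.

Now $\widetilde c$ is the preimage of $\lambda^{-1}c$ under $(x,t)\mapsto\Phi(x,\varepsilon t_1)$. This map has finite fibres and is Nash on $X'\times S^1$. So $\widetilde c\in\N_{p-1}C_{k+1}$ by (\ref{pull}). Multiply a function representing $\widetilde c$ by $1+\operatorname{sign}(t_1+t_2-1)$, which equals $2\cdot\mathbf{1}_J$ away from the ends of $J$. This shows that $\widetilde c\cap(U'\times J)\in\N_pC_{k+1}$. By (N2), $h(c)\in\N_pC_{k+1}(U')$.
\end{proof}

\subsection{Purity}

\begin{theo}\label{main}
For every finite group $G$ and every compact Nash $G$-manifold $X$, the inclusion
$$(\N C_*(X))^G\longrightarrow F^{can}\big(C_*(X)^G\big)$$
is a filtered quasi-isomorphism.
\end{theo}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G$. Summation over $G/P$ is a filtered chain map $C_*(X)^P\to C_*(X)^G$. It is the identity on $C_*(X)^G$, because $[G:P]$ is odd. So we may assume that $G$ is a $2$-group, and we argue by induction on its order. The trivial group is covered by (N3).

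Choose a central element $\sigma$ of order two. By lemma \ref{smith},
$$\N C_*(X)^G=\N C_*(X^\sigma)^{G/\langle\sigma\rangle}\oplus\N C_*(U)^G.$$
The first summand is pure by induction, since $X^\sigma$ is a compact Nash manifold. By (\ref{iso}) and proposition \ref{retract}, the second is a retract of $\N C_*(X')^G$ up to filtered homotopy. As $\sigma$ is free on $X'$, lemma \ref{descent} gives
$$\N C_*(X')^G\cong\N C_*(X'/\sigma)^{G/\langle\sigma\rangle},$$
and this complex is pure by induction.
\end{proof}

We write ${}_G\wE^2_{j,q}(X)=\wE^2_{j,q}\big(\N C_*(X)^G\big)$.

\begin{cor}\label{weight}
For every finite $G$, the functor $X\mapsto(\N C_*(X))^G$ is the unique additive and acyclic extension to all $G$-varieties of the functor $F^{can}(C_*(X)^G)$ on projective nonsingular ones. For each $X$, the direct sum of the spaces ${}_G\wE^2_{j,q}(X)$ is finite-dimensional.
\end{cor}

\begin{proof}
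Additivity is (N2) for invariant chains, and acyclicity follows from it. The functor is an extension by theorem \ref{main}. It is unique up to filtered quasi-isomorphism by the equivariant form \cite[Theorem 2.4]{Pri-EWF} of the criterion of Guill\'en and Navarro Aznar \cite{GNA}. Finiteness follows from theorem \ref{main}, (N2) and (D) by induction on the dimension.
\end{proof}

For $G=\Z/2\Z$, this says that the invariant Nash-constructible chains realize the complex ${}_G\mathcal{W}C_*$ of \cite[Proposition 4.9]{Pri-EWF}, which is the statement left open there.

\subsection{Other coefficients}

Theorem \ref{main} is optimal as far as coefficients are concerned.

\begin{prop}\label{coeff}
Let $M$ be a finite-dimensional $\Z_2[G]$-module. The complex $(M\otimes\N C_*(X))^G$ is pure for all compact Nash $G$-manifolds $X$ if and only if $M$ is a direct summand of a permutation module.
\end{prop}

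\begin{proof}
For $M=\Z_2[G/H]$ the complex is $\N C_*(X)^H$, so the condition is sufficient.

Conversely, embed $\Gamma=M\rtimes G$ in some $SU(n)$. Let $X$ be the quotient of $SU(n)$ by $M$, an iterated quotient by free involutions, and let $d=\dim X$. Then $G$ acts freely on $X$, with $\pi_1(X)=M$ and $\pi_1(X/G)=\Gamma$. Poincar\'e duality gives
$$H_{d-1}\big((M\otimes C_*(X))^G\big)=H^1(\Gamma,M),\qquad H_{d-1}(X)=M^*.$$
The class of the cocycle $(m,g)\mapsto m$ maps to the identity in $M\otimes H_{d-1}(X)=\Hom(M,M)$. If the complex is pure, this class is represented by an element of $(M\otimes P)^G=\Hom_G(M^*,P)$, where $P=\N_{1-d}C_{d-1}(X)$. That element is an equivariant section of $P\to H_{d-1}(X)=M^*$. By lemma \ref{perm}, $M^*$ is a summand of a finite-dimensional permutation module, and so is $M$.
\end{proof}

\section{An equivariant weight complex with finite rows} \label{sec_stable}

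In this section $X$ is a $G$-variety or a $G$-$\AS$-set of dimension $d$. Let $R$ be the real regular representation of $G$, of dimension $n=|G|$.

\begin{de}
We define a filtered complex $\mathcal{S}C^G_*(X)$ by
$$\mathcal{S}_pC^G_k(X)=\varinjlim_m\ \big(\N_{p-mn}C_{k+mn}(X\times R^m)\big)^G.$$
The transition maps are $c\mapsto c\times R$; they are filtered by (\ref{pull}). We write $\wE^2_{j,q}(X;G)$ for the initial terms of its spectral sequence.
\end{de}

The filtration is exhaustive and $\mathcal{S}_pC^G_k=0$ for $k+p<0$, so the spectral sequence converges.

\begin{theo}\label{stable}
Let $G$ be any finite group.
\begin{enumerate}
\item The homology of $\mathcal{S}C^G_*(X)$ is $H_*(X;G)$.
\item The filtered complex $\mathcal{S}C^G_*$ is functorial for equivariant proper $\AS$-maps. An equivariant closed inclusion $Y\subset X$ gives long exact sequences
$$\cdots\to\wE^2_{j,q}(Y;G)\to\wE^2_{j,q}(X;G)\to\wE^2_{j,q}(X\setminus Y;G)\to\wE^2_{j-1,q}(Y;G)\to\cdots$$
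\item If $X$ is a compact Nash manifold, $\mathcal{S}C^G_*(X)$ is pure.
\item The space $\wE^2_{j,q}(X;G)$ is finite-dimensional, and it vanishes unless $0\leq j\leq d$ and $j+q\leq d$. For all $q\in\Z$,
$$\beta^G_q(X)=\sum_{j=0}^d(-1)^j\dim\wE^2_{j,q}(X;G).$$
\end{enumerate}
\end{theo}

\begin{proof}
1. Put $K^m=C_{*+mn}(X\times R^m)$. The transition maps are equivariant quasi-isomorphisms, so $L(C_*(X))\to\varinjlim L(K^m)$ is a quasi-isomorphism. The points of $R^m$ with nontrivial stabilizer form a set of codimension at least $m$. Hence $K^m_\beta$ is a free module for $\beta>d-m$, and $H^i(G,K^m_\beta)=0$ for these $\beta$ and all $i>0$. The inclusion $(K^m)^G\to L(K^m)$ is therefore an isomorphism on $H_k$ for $k\geq d-m$. It remains to let $m$ tend to infinity.

2. This follows from (N2) for invariant chains, since direct limits are exact.

3. By stereographic projection, $X\times R^m$ is the complement of $X\times\{\infty\}$ in the compact Nash $G$-manifold $X\times S(R^m\oplus\R)$. The inclusion of $X\times\{\infty\}$ has an equivariant Nash retraction, which splits the long exact sequences given by (N2). By theorem \ref{main}, $\N C_*(X\times R^m)^G$ is pure. The shift and the limit preserve purity.

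4. If $X$ is a compact Nash manifold, then by 1 and 3 the only nonzero terms are $\wE^2_{0,q}(X;G)=H_q(X;G)$. They are finite-dimensional and vanish for $q>d$. Finiteness and the bounds follow in general from (D) and 2, by induction on $d$. The alternating sum is then additive by 2, and it has the same values as $\beta^G_q$ on the manifolds $Y$ of (D).
\end{proof}

By 2 and 4, we obtain the following.

\begin{cor}\label{invariance}
Fichou's equivariant virtual Betti numbers of $G$-$\AS$-sets are invariant under equivariant homeomorphisms with $\AS$-graph.
\end{cor}

\section{The double complexes $\wC{k}$} \label{sec_double}

From now on, $X$ is a $G$-variety. We use standard facts of group cohomology, for which we refer to \cite{Bro}.

\subsection{Total homology}

Following \cite[Section 4.1]{Pri-EWF}, put
$$\wC{k}_{\alpha,\beta}(X)=H^{-k-\alpha}\big(G,\gr_\alpha C_\beta(X)\big).$$
The differential lowering $\beta$ is induced by $\partial$. The differential lowering $\alpha$ is the composite
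$$H^i(G,\gr_\alpha C_\beta)\to H^{i+1}(G,\N_{\alpha-1}C_\beta)\to H^{i+1}(G,\gr_{\alpha-1}C_\beta).$$
If all the columns $\wC{k}_{\alpha,*}$ have finite-dimensional homology, Priziac sets
$$B^G_k(X)=\sum_{\alpha,\beta}(-1)^{\alpha+\beta}\dim H_\beta\big(\wC{k}_{\alpha,*}\big).$$
Let $\wH^k_j(X)$ be the homology of the total complex in degree $j=\alpha+\beta$. Whenever $B^G_k(X)$ is defined, it equals $\sum_j(-1)^j\dim\wH^k_j(X)$. By the splitting in (N2), an equivariant closed inclusion gives a short exact sequence of double complexes. Hence there are long exact sequences for the columns and for $\wH^k_*$.

\begin{lem}\label{dec}
If $\wH^k_j(X)=0$ for all $k$ and all $j\neq0$, then $\wH^k_0(X)\cong H_k(X;G)$.
\end{lem}

\begin{proof}
We apply Deligne's shift of filtration \cite[1.3.3]{Del} to the group cohomology differential $\delta$. Filter $L(C_*(X))$ by the subcomplexes $D_p$ given in bidegree $(i,\beta)$ by
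$$\big\{\phi\in\Hom_G(F_i,\N_{p-i}C_\beta)\ |\ \delta\phi\in\Hom_G(F_{i+1},\N_{p-i-1}C_\beta)\big\}.$$
This filtration is finite in each degree. Sending $\phi$ to its class in $H^i(G,\gr_{p-i}C_\beta)$ defines a surjection of double complexes $D_p/D_{p-1}\to\wC{-p}$.

An element of the kernel is represented by $\phi'+\delta\phi''$, where $\phi'$ has values in $\N_{p-i-1}$ and $\phi''$ has values in $\N_{p-i}$. Both $\phi'$ and $\phi''$ lie in the kernel, and if the element is a $\delta$-cocycle then $\phi'\in D_{p-1}$. So the kernel is acyclic for $\delta$, and $H_r(D_p/D_{p-1})=\wH^{-p}_{r+p}(X)$. By hypothesis this vanishes unless $r=-p$, so the spectral sequence of $D$ degenerates and gives the result.
\end{proof}

\subsection{Small Sylow $2$-subgroups}

For a projective nonsingular $G$-variety $V$ of pure dimension $d$, put $A_m(V)=\N_{m-d}C_d(V)$. Thus $A_{-1}(V)=0$.

By (N2), the filtered space $C_\beta(X)$ is the direct sum of the $C_\beta(W)$, where $W$ runs over the irreducible subvarieties of dimension $\beta$ with dense real points. Let $G_W$ be the stabilizer of $W$, and $I_W$ the subgroup acting trivially on $W$. Let $\widetilde W$ be a projective nonsingular equivariant model of $W$; the group $G_W/I_W$ acts generically freely on it. Shapiro's lemma gives
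\begin{equation}\label{shapiro}
H^i\big(G,\N_\alpha C_\beta(X)\big)=\bigoplus_{W \bmod G}H^i\big(G_W,A_{\alpha+\beta}(\widetilde W)\big).
\end{equation}

\begin{lem}\label{residue}
If $G$ acts generically freely on $V$ and $m\geq1$, then
$$\partial:H^1(G,A_m(V))\to H^1(G,\N_{m-d}C_{d-1}(V))$$
is injective.
\end{lem}

\begin{proof}
Put $p=m-d$. Since $C_d(V)$ is a free module, every class is represented by a cocycle $g\mapsto gc+c$ with $c\in C_d(V)$. If the class is in the kernel, $e=\partial c+b$ is invariant for some $b\in\N_pC_{d-1}$. Then $e$ is a cycle of $C_*^G/(\N_pC_*)^G$, of degree $d-1\geq-p$. By theorem \ref{main} and (\ref{quot}), $e\equiv\partial c'$ modulo $\N_p$ for some invariant $c'$. So $\partial(c+c')\in\N_p$, and $c+c'\in A_m(V)$ by (\ref{top}). The cocycle is the coboundary of $c+c'$.
\end{proof}

\begin{prop}\label{rows}
Let $G$ be elementary abelian of order at most $4$, acting generically freely on $V$. Then $H^i(G,A_m(V))\to H^i(G,A_{m+1}(V))$ is zero for all $i\geq1$ and all $m$.
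\end{prop}

\begin{proof}
\emph{The case $i=1$.} We use induction on $m\geq-1$, for all $G$ and $V$. Let $m\geq0$ and $\xi\in H^1(G,A_m(V))$. By (\ref{shapiro}), $\partial\xi$ has components $\xi_W\in H^1(G_W,A_{m-1}(\widetilde W))$. They vanish in $H^1(G_W,C_{d-1}(W))$, because $H^1(G,C_d(V))=0$. As $I_W$ acts trivially on the coefficients, the restriction of $\xi_W$ to $I_W$ is zero. So $\xi_W$ is inflated from $G_W/I_W$, and by induction it vanishes in $H^1(G_W,A_m(\widetilde W))$. By lemma \ref{residue}, $\xi$ vanishes in $H^1(G,A_{m+1}(V))$.

\medskip
If $G$ has order two, periodicity finishes the proof. Let $G$ have order four, with $H^*(G,\Z_2)=\Z_2[x,y]$. Call a class \emph{torsion} if a power of the ideal $(x,y)$ kills it. Write $H^i=H^i(G,A_m(V))$. It suffices to show that $H^{i+1}=xH^i+yH^i$ for $i\geq1$.

\medskip
\emph{The space $H^1$ has no nonzero torsion class.} Let $A$ be a module over a subgroup $K\subset G$. Suppose that $K\neq G$, or that a nontrivial subgroup of $K$ acts trivially on $A$. Then some linear form in $x,y$ acts injectively on $H^{\geq1}(K,A)$, by periodicity or by the K\"unneth formula. This proves the claim for $m=0$, since $A_0(V)$ is a permutation module. For $m\geq1$, lemma \ref{residue} reduces it to the spaces $H^1(G_W,A_{m-1}(\widetilde W))$. The preceding remark applies to them unless $G_W=G$ and $I_W=1$, in which case we use induction on $m$.

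\medskip
\emph{Conclusion.} Put $P^i=\ker(x:H^i\to H^{i+1})$ and $Q^i=H^i/xH^{i-1}$. Let $K$ be the kernel of the character $x$. The Gysin sequence gives exact sequences
$$0\to Q^i\to H^i(K,A_m(V))\to P^i\to0,$$
compatible with multiplication by $y$. For $i\geq1$, this multiplication is bijective on the middle terms. So it is surjective on the $P^i$, and $P^i=y^{i-1}P^1$. All powers of $y$ are injective on $P^1$, since $H^1$ has no torsion. Thus $y:P^i\to P^{i+1}$ is bijective, and so is $y:Q^i\to Q^{i+1}$. This gives $H^{i+1}=xH^i+yH^i$.
\end{proof}

\begin{theo}\label{positive}
Suppose that the Sylow $2$-subgroups of $G$ are elementary abelian of order at most $4$. For every $G$-variety $X$ and every $k\in\Z$, the spaces $\wH^k_j(X)$ are finite-dimensional and
$$\sum_j(-1)^j\dim\wH^k_j(X)=\beta^G_k(X).$$
If $X$ is projective and nonsingular, $\wH^k_j(X)$ vanishes for $j\neq0$ and is $H_k(X;G)$ for $j=0$. If the Sylow $2$-subgroups have order at most $2$, then $B^G_k(X)$ is always defined, and $B^G_k(X)=\beta^G_k(X)$.
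\end{theo}

\begin{proof}
By lemma \ref{dec} and additivity, only the finiteness and vanishing statements need proof. Restriction and corestriction make $\wC{k}$ a direct summand of the corresponding double complex for a Sylow $2$-subgroup. So we may assume that $G$ is elementary abelian of order at most $4$.

Suppose first that $G$ acts freely on the real locus of $X$. By (\ref{shapiro}) and proposition \ref{rows}, the maps $H^i(G,\N_{\alpha-1}C_\beta)\to H^i(G,\N_\alpha C_\beta)$ vanish for $i\geq1$. We obtain exact sequences
\begin{equation}\label{short}
\begin{gathered}
0\to\gr_\alpha(C_\beta^G)\to H^0(G,\gr_\alpha C_\beta)\to H^1(G,\N_{\alpha-1}C_\beta)\to0,\\
0\to H^i(G,\N_\alpha C_\beta)\to H^i(G,\gr_\alpha C_\beta)\to H^{i+1}(G,\N_{\alpha-1}C_\beta)\to0\quad(i\geq1).
\end{gathered}
\end{equation}
Splicing them shows that the row $\wC{k}_{*,\beta}$ is a resolution of $\gr_{-k}(C_\beta^G)$, placed at $\alpha=-k$. Hence $\wH^k_j(X)={}_G\wE^2_{j,k}(X)$.

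In general, stratify $X$ by the subvarieties $X_K$ of points with stabilizer exactly $K$. Writing $G=K\times G'$, the K\"unneth formula and the free case give
$$\wH^k_j(X_K)=\bigoplus_{a\geq0}H^a(K,\Z_2)\otimes{}_G\wE^2_{j,k+a}(X_K).$$
These spaces are finite-dimensional by corollary \ref{weight}. By additivity, so is $\wH^k_j(X)$.

By lemma \ref{smith}, for each $\sigma\in G$ the restriction to $X^\sigma$ is an idempotent endomorphism of the filtered complex $\N C_*(X)^G$. A product of these idempotents and of their complements has image $\N C_*(X_K)^G$, which is therefore a direct summand. If $X$ is projective and nonsingular, this summand is pure by theorem \ref{main}. So $\wH^k_j(X_K)=0$ for $j\neq0$ and all $K$, and $\wH^k_j(X)=0$ by additivity.

Finally let $G=\{1,\sigma\}$, and consider the columns. By additivity we may assume that the action is trivial or free. In the first case the columns are zero or copies of the complexes $\gr_\alpha C_*(X)$, whose homology is finite-dimensional. In the second case, put $N=\N_\alpha C_*(X)$. Both $N$ and $N^G$ have finite-dimensional homology, by corollary \ref{weight}. So do $(1+\sigma)N\cong N/N^G$ and $H^i(G,N)=N^G/(1+\sigma)N$ for $i\geq1$. We conclude by (\ref{short}).
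\end{proof}

\subsection{Groups with an element of order four}

\begin{theo}\label{negative}
If $G$ has an element of order $4$, there is a projective nonsingular $G$-variety $X$ of dimension $3$ for which $B^G_1(X)$ is defined and
$$B^G_1(X)=2,\qquad\beta^G_1(X)=1.$$
\end{theo}

\begin{proof}
Inducing a variety from a subgroup changes neither number, by Shapiro's lemma. So let $G=\Z/4\Z$ act by powers of $\sqrt{-1}$ on $X=S^3\subset\mathbb{C}^2$, the real locus of a nonsingular projective quadric. The action is free, so $H_1(X;G)=H_1(X/G)=\Z_2$ and $\beta^G_1(X)=1$.

Only the columns $\alpha=-3,-2,-1$ of $\wC{1}$ can be nonzero. The column $\alpha=-3$ is $H^2(G,\Z_2)=\Z_2$, placed at $\beta=3$, and contributes $1$. By (N3), the map $\gr_{-2}C_3\to\gr_{-2}C_2$ is an isomorphism, so the column $\alpha=-2$ is acyclic. By (N3) again, the sequence
$$0\to\gr_{-1}C_3\to\gr_{-1}C_2\to\N_{-1}C_1\to0$$
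is exact. The column $\alpha=-1$ consists of its invariants. Its only homology is therefore
$$Q=(\N_{-1}C_1)^G/\partial(\gr_{-1}C_2)^G,$$
placed at $\beta=1$, and $B^G_1(X)=1+\dim Q$. By theorem \ref{main}, $Q$ is a quotient of
$$(\N_{-1}C_1)^G/\partial(\N_{-1}C_2)^G=H_1(C_*^G)=\Z_2.$$
It remains to show that $\partial c$ is zero in $H_1(C_*^G)$ whenever $c\in\N_{-1}C_2$ is invariant modulo $P=\N_{-2}C_2$.

Let $\mathcal{Z}_\beta\subset C_\beta$ be the module of cycles. The modules $C_\beta$ are free, and we have exact sequences $0\to\mathcal{Z}_2\to C_2\to\mathcal{Z}_1\to0$ and $0\to\Z_2\to C_3\to\mathcal{Z}_2\to0$. Their connecting maps give isomorphisms
$$H_1(C_*^G)\cong H^1(G,\mathcal{Z}_2)\cong H^2(G,\Z_2).$$
The first sends $\partial c$ to the cocycle $g\mapsto gc+c$, which has values in $P$. So it suffices to show that the map $H^1(G,P)\to H^2(G,\Z_2)$ is zero.

By lemma \ref{perm}, $P$ is a direct sum of modules $\Z_2[G/K]$, each generated by a $K$-invariant cycle $u$. Let $\overline u\in H^1(K,\Z_2)$ be the image of $u$ under the connecting map. On the corresponding summand $H^1(K,\Z_2)$, our map is
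$$\eta\longmapsto\operatorname{cor}_K^G(\eta\cup\overline u).$$
For $K=1$ there is nothing to prove. For $K=G$ the map vanishes, because products of classes of degree one are zero in $H^*(\Z/4\Z,\Z_2)$. For $K$ of order two, the restriction $H^2(G,\Z_2)\to H^2(K,\Z_2)$ is onto and the index is even, so the corestriction is zero in degree two. Hence $Q=\Z_2$.
\end{proof}

\begin{rem}
For these groups, the $B^G_k$ are thus additive invariants different from Fichou's, while theorem \ref{stable} still computes the $\beta^G_k$. The only step in the proof of theorem \ref{positive} that restricts the rank of an elementary abelian Sylow subgroup is proposition \ref{rows}. We do not know whether it holds in rank at least three. In rank two, we have proved finiteness for the total complex of $\wC{k}$, but not for its individual columns.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bro} K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

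\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{EG} D. Edidin, W. Graham, \emph{Equivariant intersection theory}, Invent. Math. 131 (1998), 595--634.

\bibitem{GF} G. Fichou, \emph{Equivariant virtual Betti numbers}, Ann. Inst. Fourier 58 (2008), 1--27.

\bibitem{GNA} F. Guill\'en, V. Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES 95 (2002), 1--91.

\bibitem{KP} K. Kurdyka, A. Parusi\'nski, \emph{Arc-symmetric sets and arc-analytic mappings}, Panoramas et Synth\`eses 24, Soc. Math. France, 2007, 33--67.

\bibitem{MCP} C. McCrory, A. Parusi\'nski, \emph{The weight filtration for real algebraic varieties}, in Topology of Stratified Spaces, MSRI Publ. 58, 2011, 121--160.

\bibitem{Pri-CA} F. Priziac, \emph{Complexe de poids des vari\'et\'es alg\'ebriques r\'eelles avec action}, arXiv:1211.4152.

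\bibitem{Pri-EWF} F. Priziac, \emph{Equivariant weight filtration for real algebraic varieties with action}, arXiv:1303.3031.

\bibitem{Pri-PR} F. Priziac, \emph{Products of real equivariant weight filtrations}, arXiv:1708.05175.

\bibitem{Pri-QI} F. Priziac, \emph{Quotients and invariants of $\AS$-sets equipped with a finite group action}, arXiv:1903.04790.

\bibitem{Pri-CG} F. Priziac, \emph{Quotients of real algebraic sets and $\AS$-sets equipped with a linearizable compact group action}, arXiv:2607.05982.

\bibitem{Tot-BG} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67, Amer. Math. Soc., 1999, 249--281.

\bibitem{Tot} B. Totaro, \emph{Topology of singular algebraic varieties}, Proc. Int. Congress of Mathematicians (Beijing, 2002), Vol. II, 533--541.

\bibitem{VH} J. van Hamel, \emph{Algebraic cycles and topology of real algebraic varieties}, CWI Tract 129, Amsterdam, 2000.

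\end{thebibliography}

\end{document}
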